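\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{The Gauss map of complete Laguerre minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the theorems of Osserman and Fujimoto on the Gauss map of complete minimal surfaces do not extend to $L$-minimal surfaces with complete Laguerre metric. Every proper domain of the sphere is the Gauss image of such a surface. Every bordered Riemann surface carries one with arbitrarily small Gauss image and arbitrarily small total curvature. Consequently, a non-constant Gauss map of a complete spacelike stationary surface in $\R^4_1$ may omit an open set. Thus the four-value bound of Ma, Wang and Wang fails when only completeness is assumed. An explicit, properly immersed counterexample of bounded curvature is given by lacunary series.
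\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Gauss map of a complete non-flat minimal surface in $\R^3$ is necessarily large. Osserman \cite{Os1} proved Nirenberg's conjecture that its image is dense, Xavier \cite{Xa} showed that it omits at most six points, and Fujimoto \cite{Fu} obtained the sharp bound four. Its area, counted with multiplicity, is at least $4\pi$, and if this area is finite the surface is conformally a finitely punctured compact Riemann surface \cite{Os2}. Fujimoto's bound also holds for the hyperbolic Gauss map of the complete surfaces of mean curvature one in hyperbolic 3-space, other than horospheres \cite{Yu}.

\vskip0.2cm

Laguerre geometry places these surfaces in a single family. Musso and Nicolodi \cite{MN} proved that the surfaces with holomorphic Laguerre quartic differential are of two kinds. The first consists of the $L$-minimal isothermic surfaces and their $T$-transforms, and accounts for the Euclidean and hyperbolic surfaces just mentioned. The second consists of all $L$-minimal surfaces. Fujimoto's theorem holds for the first kind (cf.\ Remark \ref{r:iso}). The aim of this paper is to decide what remains of it for the second.

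\vskip0.2cm

We first fix the terminology. A surface of Laguerre geometry is a Legendre immersion $F=(f,n):M\to\Lambda=\R^3\times S^2$, that is, a wave front $f$ together with its {\it Gauss map} $n$. If $F$ is nondegenerate (cf.\ Section \ref{ss:laguerre}), its tangent spheres of radius $H/K$ define a spacelike immersion $\sigma_F:M\to\R^4_1$, the {\it $L$-Gauss map}. The induced metric
\[
 \langle d\sigma_F,d\sigma_F\rangle=\frac{H^2-K}{K^2}\,dn\cdot dn
\]
is the {\it Laguerre metric}, and $F$ is called {\it complete} if this metric is complete. The critical points of its area are the {\it $L$-minimal} surfaces \cite{Bl,MN-TAMS}. For a minimal surface in $\R^3$ the Laguerre metric is the induced metric, so completeness has its usual meaning. We call the area of $dn\cdot dn$ the {\it total curvature} of $F$. It equals $\int|K|\,dA$ when $f$ is an immersion.

The surface $F$ is $L$-minimal exactly when $\sigma_F$ is {\it stationary}, i.e., has zero mean curvature vector. The two null normal directions of a spacelike stationary surface in $\R^4_1$ define two meromorphic Gauss maps $g$ and $\psi$. For $\sigma_F$, the first of them is $n$ in a stereographic coordinate. Unlike the two Gauss maps of a minimal surface in $\R^4$, they are coupled: the surface is spacelike only if $\psi\ne\bar g$ everywhere.

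Ma, Wang and Wang \cite{MWW} developed the global theory of stationary surfaces, motivated in part by Laguerre geometry. They state that, for a complete algebraic surface without singular ends and with non-constant Gauss maps, each of $g$ and $\psi$ omits at most four values. They pose the problem of generalizing Fujimoto's theorem under the sole assumption of completeness \cite[\S9]{MWW}. Ou, Cheng and Yang \cite{OCY} proved a joint bound: if $g$ and $\psi$ are non-constant and omit $q_1$ and $q_2$ values, then $\min\{q_1,q_2\}\le3$ or $q_1=q_2=4$. They also studied the case in which one Gauss map is a rational function of the other; see \cite{Ou} for related ramification theorems. These results leave open whether a single non-constant Gauss map can omit five values, or even an open set. This is the question that matters in Laguerre geometry, where $g$ is the Gauss map of the surface.

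\vskip0.2cm

Our first result shows that an $L$-minimal surface can be made complete while hardly moving its Gauss map, even near the boundary.

\begin{thmx}\label{thm:A}
Let $F_0=(f_0,n_0)$ be a nondegenerate $L$-minimal immersion of an open surface. Let $M$ be a compact domain of this surface, with real analytic boundary and interior $M^\circ$, such that $n_0(M)\ne S^2$. Given a compact set $E\subset M^\circ$, $\varepsilon>0$ and $2<p<\infty$, there is a complete nondegenerate $L$-minimal immersion $F=(f,n):M^\circ\to\Lambda$ such that:
\begin{enumerate}
\item $F$ induces the same conformal structure as $F_0$, and $|F-F_0|<\varepsilon$ on $E$;
\item $n\in W^{1,q}(M)$ for every $q<\infty$, and $\|n-n_0\|_{W^{1,p}(M)}<\varepsilon$.
\end{enumerate}
\end{thmx}

Since $p>2$, the Gauss map is approximated uniformly on all of $M$. It follows that the interior of every compact bordered Riemann surface carries a complete $L$-minimal immersion whose Gauss image and total curvature are as small as we please (Corollary \ref{cor:small}). So neither the density of the Gauss image nor Osserman's structure theorem for finite total curvature survives. In fact there is no restriction at all on the Gauss image.

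\begin{thmx}\label{thm:B}
For every non-empty connected open set $\Omega\subsetneq S^2$ there is a complete nondegenerate $L$-minimal immersion $F=(f,n)$ of the unit disc $\D$ with $n(\D)=\Omega$.
\end{thmx}

Stated for $\sigma_F$, these theorems say that no bound of Fujimoto's type, and no density theorem, holds for an individual Gauss map of a complete stationary surface. Natural additional hypotheses do not restore such a bound.

\begin{thmx}\label{thm:C}
There is an explicit complete and proper spacelike stationary immersion $\sigma:\D\to\R^4_1$ with a bounded non-constant Gauss map $g$. Its metric has bounded curvature and is bi-Lipschitz equivalent to the Poincar\'e metric.
\end{thmx}

Complete surfaces have been built by successive deformations near the boundary since the work of Jorge--Xavier \cite{JX} and Nadirashvili \cite{Na}. Our use of high frequencies is modelled on the Riemann--Hilbert method of Alarc\'on and Forstneri\v c \cite{AF}, and lacunary series were used for minimal surfaces by Brito \cite{Br}. The new difficulty is to preserve the non-holomorphic condition $\psi\ne\bar g$ while $g$ stays almost fixed. We do this with the Schwarz reflection of $g$. It yields a deformation that multiplies the length element by approximately $1+Z^2$, where $Z$ is a large multiple of the change in $g$. Repeating the deformation according to a Riesz product \cite{Zy}, we accumulate length without accumulating a large derivative of $g$.

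\vskip0.2cm

Section \ref{s:pre} sets up the Weierstrass representation and some function theory on bordered surfaces. Section \ref{s:A} constructs the deformation (Lemma \ref{l:step}), uses it to enlarge the distance to the boundary (Proposition \ref{p:main}), and proves Theorem \ref{thm:A}. Section \ref{s:B} proves Theorem \ref{thm:B}. Section \ref{s:C}, which is independent of Sections \ref{s:A} and \ref{s:B}, proves Theorem \ref{thm:C} and compares our results with the isothermic case.

\section{Preliminaries and definitions}\label{s:pre}

\subsection{Legendre surfaces and the $L$-Gauss map}\label{ss:laguerre}

We identify $(x_0,x)\in\R\times\R^3=\R^4_1$ with the Hermitian matrix
\[
 X=\begin{pmatrix}x_0+x_3&x_1+ix_2\\ x_1-ix_2&x_0-x_3\end{pmatrix},
 \qquad \langle X,X\rangle=-\det X=|x|^2-x_0^2 .
\]
This point represents the oriented sphere of centre $x$ and signed radius $x_0$. A contact element $(f,n)\in\Lambda$ is identified with the null line $\{(r,f+rn):r\in\R\}$. We write $[X,\ell]$ for the null line through $X$ with direction $\ell$. For $g\in\C$ put
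\[
 \ell(g)=\begin{pmatrix}1&\bar g\\ g&|g|^2\end{pmatrix}
 =\frac{1+|g|^2}{2}\,\bigl(1,n(g)\bigr).
\]
Then $g\mapsto n(g)$ is a stereographic parametrization of $S^2\setminus\{(0,0,-1)\}$.

An immersion $F=(f,n):M\to\Lambda$ is {\it Legendre} if $df\cdot n=0$. It is {\it nondegenerate} if $dn\cdot dn$ is positive definite and $df\cdot dn$ is nowhere a multiple of it. In this case there is a unique function $\rho$ for which $df\cdot dn+\rho\,dn\cdot dn$ is trace-free with respect to $dn\cdot dn$, and
\[
 \sigma_F=(\rho,f+\rho n).
\]
Where $f$ is immersed, $\rho=H/K$. The Laguerre metric is conformal to $dn\cdot dn$, and $F$ is $L$-minimal if and only if $\sigma_F$ is stationary \cite{Bl,MN-TAMS}.

\subsection{Weierstrass data}\label{ss:data}

A {\it triple} $(g,\alpha,\beta)$ on a Riemann surface consists of a holomorphic function $g$ and two holomorphic 1-forms $\alpha,\beta$. We associate with it the $(1,0)$-forms
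\begin{equation}\label{u}
 u=\beta-\bar g\alpha,\qquad
 \Phi=\begin{pmatrix}\alpha&\beta\\ g\alpha&g\beta\end{pmatrix}.
\end{equation}

\begin{defn}
A triple is a set of {\it Weierstrass data} if $u$ has no zeros and $\Phi+{}^t\bar\Phi$ is exact. The data are {\it regular} if, in addition, $dg$ has no zeros.
\end{defn}

The following is a form of the usual representation of stationary surfaces (cf.\ \cite[\S2]{MWW}). The second Gauss map is $\psi=\beta/\alpha$.

\begin{lemma}\label{l:W}
Weierstrass data define a conformal spacelike stationary immersion $\sigma=\int(\Phi+{}^t\bar\Phi)$, with metric $|u|^2$ and null normal $\ell(g)$. The map $F=[\sigma,\ell(g)]$ is a Legendre immersion with Gauss map $n(g)$. Where $dg\ne0$, it is nondegenerate and $L$-minimal, and $\sigma_F=\sigma$.

Conversely, every nondegenerate $L$-minimal immersion whose Gauss map omits $(0,0,-1)$ arises from regular data.
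\end{lemma}

\begin{proof}
The map $\sigma$ is harmonic, and a direct computation gives
\[
 \langle d\sigma,d\sigma\rangle=|u|^2,\qquad
 \langle d\sigma,\ell(g)\rangle=0,\qquad
 \langle d\sigma,d\ell(g)\rangle=\Re(u\,dg).
\]
This proves the first assertion. Write $\sigma=(x_0,x)$ and $n=n(g)$, so that $f=x-x_0n$. Then $df\cdot n=0$, and $df\cdot df=|u|^2$ wherever $dn=0$. Hence $F$ is a Legendre immersion. Moreover,
\[
 df\cdot dn+x_0\,dn\cdot dn=\frac{2\Re(u\,dg)}{1+|g|^2}
\]
is trace-free, and is non-zero where $dg\ne0$. At those points $F$ is nondegenerate and $\sigma_F=\sigma$.

For the converse, write $n=n(g)$ and use the complex structure in which $g$ is holomorphic. Then $\partial\sigma_F$ is a holomorphic matrix of rank one, so locally $\partial\sigma_F={}^t(v_1,v_2)\,(\alpha,\beta)$ with holomorphic entries. Orthogonality to $\ell(g)$ reads $(v_2-gv_1)(\beta-\bar g\alpha)=0$. Since $dg\neq0$, the second factor cannot vanish on an open set. Thus $v_2=gv_1$, and $\partial\sigma_F$ has the form \eqref{u}.
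\end{proof}

\subsection{Bordered Riemann surfaces}\label{ss:bordered}

Let $M$ be a compact connected domain with real analytic boundary in an open Riemann surface $\mathcal R$. Every compact bordered Riemann surface can be realized in this way. By data {\it on $M$} we mean data on some neighbourhood of $M$. Given regular data $(g,\alpha,\beta)$ on $M$, we shrink $\mathcal R$ so that they are regular on $\mathcal R$ and $M$ is a deformation retract of $\mathcal R$.

Near each component of $\partial M$ fix a holomorphic coordinate $t\in\C/2\pi i\Z$ in which $M$ is given by $\Re t\le0$. For large $\nu$ put
\[
 S_\nu=\{|\Re t|<1/\nu\},\qquad M_\nu=M\cup S_\nu,
\]
where a set described in terms of $t$ is the union of the corresponding sets in all the collars. In the collars we identify a $(1,0)$-form with its coefficient of $dt$, and a prime denotes $d/dt$. Norms are taken in a fixed conformal metric that equals $|dt|^2$ there.

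Fix $o\in M^\circ$ and smooth simple loops $\Gamma_1,\dots,\Gamma_l\subset M^\circ$ that meet only at $o$ and whose union $\Gamma$ is a deformation retract of $M$. (If $M$ is a disc, then $l=0$ and $\Gamma=\{o\}$.)

\begin{lemma}\label{l:periods}
There is a $2l$-dimensional space $V$ of holomorphic $1$-forms on $\mathcal R$ on which
$\vartheta\mapsto\bigl(\int_{\Gamma_i}\vartheta,\int_{\Gamma_i}g\vartheta\bigr)_{i}\in\C^{2l}$
is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $\sum_i\int_{\Gamma_i}(a_i+b_ig)\varphi\,dg=0$ for all holomorphic functions $\varphi$ on $\mathcal R$. The set $\Gamma$ has no interior, and its complement has no relatively compact component. By the Mergelyan--Bishop theorem \cite{Bi}, every continuous function on $\Gamma$ is therefore a uniform limit of such $\varphi$. Hence $a_i+b_ig=0$ on $\Gamma_i$, and $a_i=b_i=0$. The period map is thus onto.
\end{proof}

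The isomorphism persists, with uniformly bounded inverse, when $g$ is replaced by a function sufficiently close to it on $\Gamma$.

\section{The proof of Theorem \ref{thm:A}}\label{s:A}

In Sections \ref{ss:ext}--\ref{ss:dist} we fix regular data on $M$ and deform them in a way that depends on an integer $T\to\infty$. All statements are meant for large $T$, and $c,C$ denote positive constants independent of $T$. A quantity is {\it moderate} on a set if it is uniformly $O(T^a)$ there for some $a$. It is {\it negligible} if it is uniformly $O(T^{-a})$ for every $a$. The set may depend on $T$.

\subsection{Extension from a collar}\label{ss:ext}

\begin{lemma}\label{l:ext}
Let $\lambda\le N$ be fixed positive powers of $T$. Let $\omega$ be a holomorphic function or $1$-form on $U=\{-1/\lambda<\Re t<1/N\}$ which is negligible where $\Re t\le-1/(2\lambda)$. Extend $\omega$ by zero to $M_N$. Then there is a holomorphic $\widehat\omega$ on $M_N$ such that $\widehat\omega-\omega$ is negligible on $M_N$. If $\omega$ is a $1$-form, $\widehat\omega$ can be chosen exact.
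\end{lemma}

\begin{proof}
Dividing by a fixed holomorphic 1-form without zeros, we may treat forms as functions. Take a cut-off $\chi$ with $|d\chi|\le C\lambda$, equal to $0$ for $\Re t\le-3/(4\lambda)$ and to $1$ for $\Re t\ge-1/(2\lambda)$. Then $\chi\omega-\omega$ is negligible, and $\bar\partial(\chi\omega)$ is negligible and compactly supported in $M^\circ$. Integration against a Cauchy kernel of $\mathcal R$ \cite{BS} gives a solution of $\bar\partial v=\bar\partial(\chi\omega)$ with $|v|\le C\sup|\bar\partial(\chi\omega)|$ on a fixed neighbourhood of $M$. Put $\widehat\omega=\chi\omega-v$. For a 1-form, the periods over the $\Gamma_i$ are negligible, and we remove them by subtracting a negligible element of $V$.
\end{proof}

\subsection{The basic deformation}\label{ss:step}

Let $\nu$ be a fixed positive integer power of $T$. Period conditions are ignored in this subsection.

\begin{defn}
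A triple $(g,\alpha,\beta)$ on $M_\nu$, depending on $T$, is {\it $\nu$-admissible} if $g$, $dg$, $\alpha$, $\beta$, $1/|dg|$ and $1/|u|$ are moderate on $M_\nu$, and
\begin{equation}\label{adm}
 |g''|\le\nu|g'|,\qquad |\alpha g'|\le\nu|u|\qquad\text{on }S_\nu .
\end{equation}
\end{defn}

Regular data that do not depend on $T$ are $\nu$-admissible.

\begin{lemma}\label{l:step}
Let $(g,\alpha,\beta)$ be $\nu$-admissible. Let $m$ be holomorphic on $S_\nu$, with $|m|\le C\log T$ and $|m'|\le C\nu\log T$. Put
\[
 N=T^2\nu,\qquad h=m\,e^{Nt}.
\]
Then there is a $T^4\nu$-admissible triple $(\tilde g,\tilde\alpha,\tilde\beta)$ such that $\tilde g-g$, $d\tilde g-dg$, $\tilde\alpha-\alpha$ and $\tilde\beta-\beta$ are negligible on $M\setminus S_\nu$, and
\begin{equation}\label{gain}
 |\tilde g'|\le2|e^h|\,|g'|,\qquad
 |\tilde u|\ge c\,T^{-4}\max\{1,|e^h|^2\}\,|u|
 \qquad\text{on }S_{T^4\nu}.
\end{equation}
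\end{lemma}

\begin{proof}
Put $\lambda=T\nu$ and $U=\{-1/\lambda<\Re t<1/N\}$. On $U$ we have $|h|\le C\log T$, so $e^{\pm h}$ are moderate. Where $\lambda\Re t\le-T^{-1/2}$ we have $|e^{Nt}|\le e^{-\sqrt T}$, so $h$ is negligible there.

\vskip0.1cm
\noindent{\it Step 1: the new Gauss map.}
Apply Lemma \ref{l:ext} to $(e^h-1)\,dg$. We obtain an exact form $dG$ on $M_N$, and we normalize $G(o)=0$. The function $G$ is moderate on $M_N$, and
\begin{equation}\label{Gneg}
 G\text{ and }dG\text{ are negligible on }M\setminus S_{\lambda\sqrt T}.
\end{equation}
Put $\tilde g=g+G$. Up to negligible terms, $d\tilde g$ equals $e^hdg$ on $U$ and $dg$ elsewhere. Hence $d\tilde g$ and $1/|d\tilde g|$ are moderate, and $|\tilde g'|\le2|e^h||g'|$ on $U$. By Cauchy's estimate, the derivative of the negligible term is negligible on $S_{T^2N}$. On this set, therefore,
\begin{equation}\label{newadm1}
 |\tilde g''/\tilde g'|\le|h'|+|g''/g'|+1\le CN\log T\le T^4\nu .
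\end{equation}

\vskip0.1cm
\noindent{\it Step 2: a lower bound for $G$.}
We claim that
\begin{equation}\label{Z}
 Z:=\frac{\lambda|G|}{|g'|}\quad\text{satisfies}\quad 1+Z\ge T^{-2}|e^h|\quad\text{on }U.
\end{equation}
This is clear where $\Re h\le\log T$. Let $t\in U$ be a point at which $h=h(t)$ satisfies $\Re h>\log T$; then $|e^{Nt}|\ge c$. We integrate $G'$ along the segment of points $t-y$, $0\le y\le\Re t+1/(2\lambda)$, using the variable $v=e^{-Ny}$. It ranges over $[v_0,1]$, where $v_0\le Ce^{-T/2}$. Since $\nu y=T^{-2}\log(1/v)\le1/T$, the bounds on $g''$ and $m'$ give
\begin{align*}
 g'(t-y)&=g'(t)\bigl(1+O(T^{-2}\log(1/v))\bigr),\\
 h(t-y)&=hv+O\bigl(T^{-2}\log T\cdot v\log(1/v)\bigr).
\end{align*}
We also have $|e^{hv}|\le|e^h|$ and $|e^{hv}-1|\le v|h||e^h|$. By \eqref{Gneg}, $G$ is negligible at the inner end of the segment. It follows that
\[
 G(t)=\frac{g'(t)}{N}\left(\int_0^1\frac{e^{hv}-1}{v}\,dv
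 +O\bigl(|e^h|\,T^{-2}\log T\bigr)\right).
\]
The integral over $[0,\frac12]$ is $O(|h||e^h|^{1/2})$. Integration by parts shows that the integral over $[\frac12,1]$ is
\[
 \frac{e^h}{h}+O\Bigl(\frac{|e^h|}{|h|\Re h}\Bigr)+O(|e^h|^{1/2}).
\]
As $\log T<\Re h\le|h|\le C\log T$, the term $e^h/h$ dominates all the others. Thus $Z\ge c|e^h|/(T\log T)$, which proves \eqref{Z}.

\vskip0.1cm
\noindent{\it Step 3: the new forms.}
For $\varphi$ holomorphic on $S_\nu$, let $\varphi^*(t)=\overline{\varphi(-\bar t)}$. This function is again holomorphic on $S_\nu$. Write $\gamma=g'$. By \eqref{adm}, on $U$ we have
\begin{equation}\label{refl}
 \gamma^*=\bar\gamma\,(1+O(T^{-1})),\qquad |\bar g-g^*|\le3|\gamma||\Re t|,
\end{equation}
and hence
\[
 \beta-g^*\alpha=u+(\bar g-g^*)\alpha=u\,(1+O(T^{-1})).
\]
Consider the holomorphic 1-form on $U$ given by
\begin{equation}\label{omega}
 \omega=\frac{\lambda^2\,G}{\gamma\gamma^*}\,(\beta-g^*\alpha).
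\end{equation}
It satisfies
\begin{equation}\label{omega-est}
 \bar G\omega=Z^2u\,(1+O(T^{-1})),\qquad |\gamma\omega|\le2\lambda Z|u| .
\end{equation}
Both $\omega$ and $g^*\omega$ are moderate, and they are negligible where $G$ is. Using Lemma \ref{l:ext}, put
\[
 \tilde\alpha=\alpha-\widehat\omega,\qquad \tilde\beta=\beta-\widehat{g^*\omega}.
\]
Outside $U$ the triple has changed by a negligible amount. On $U$, up to a negligible term,
\begin{equation}\label{newu}
 \tilde u=\beta-g^*\omega-(\bar g+\bar G)(\alpha-\omega)
 =u+\bar G\omega-\bar G\alpha+(\bar g-g^*)\omega .
\end{equation}
By \eqref{adm}, $|\bar G\alpha|\le T^{-1}Z|u|$. By \eqref{refl} and \eqref{omega-est}, the last term of \eqref{newu} is at most $6\lambda|\Re t|\,Z|u|$. This is at most $6T^{-1/2}Z|u|$ where $\lambda|\Re t|\le T^{-1/2}$, and it is negligible on the rest of $U$ by \eqref{Gneg}. Since $2Z\le1+Z^2$ and $1/|u|$ is moderate, we conclude that
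\begin{equation}\label{key}
 \tilde u=(1+Z^2)\,u\,\bigl(1+O(T^{-1/2})\bigr)\qquad\text{on }U.
\end{equation}
In particular $1/|\tilde u|$ is moderate on $M_N$. The second inequality in \eqref{gain} follows from \eqref{Z} and \eqref{key}.

Finally, \eqref{adm}, \eqref{Z}, \eqref{omega-est} and \eqref{key} give, on $U$,
\[
 |\tilde\alpha\tilde g'|\le C|e^h|(\nu+\lambda Z)|u|
 \le CT^2\lambda(1+Z)^2|u|\le CT^3\nu|\tilde u|\le T^4\nu|\tilde u| .
\]
Together with \eqref{newadm1}, this shows that the new triple is $T^4\nu$-admissible.
\end{proof}

\subsection{Enlarging the distance to the boundary}\label{ss:dist}

In \eqref{gain}, the bound for $\log|g'|$ changes by $\Re h$, whereas the bound for $\log|u|$ gains twice the positive part of $\Re h$. We now choose several successive deformations so that the changes of the first kind telescope, while those of the second kind add up.

\begin{prop}\label{p:main}
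Let $(g,\alpha,\beta)$ be regular data on $M$, let $E\subset M^\circ$ be compact, and let $\varepsilon>0$, $R>0$, $2<p<\infty$. There are regular data $(\tilde g,\tilde\alpha,\tilde\beta)$ on $M$ such that:
\begin{enumerate}
\item $|d\tilde g-dg|+|\tilde\alpha-\alpha|+|\tilde\beta-\beta|<\varepsilon$ on $E$;
\item $\|\tilde g-g\|_{W^{1,p}(M)}+\sup_M|\tilde g-g|<\varepsilon$;
\item the distance from $o$ to $\partial M$ in the metric $|\tilde u|^2$ exceeds $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $s>9\pi p$ and put $k=s+2$. Define
\[
 \nu_j=T^{s+4j},\qquad N_j=T^2\nu_{j-1},\qquad
 \Pi_j(t)=9\pi\prod_{i=1}^j\Bigl(1-\tfrac12\cosh N_it\Bigr),
\]
with $\Pi_0=9\pi$. Since $N_i\le T^{-2}\nu_{j-1}$ for $i<j$, the function $m_j=\frac12\Pi_{j-1}\log T$ satisfies the hypotheses of Lemma \ref{l:step} with $\nu=\nu_{j-1}$. Starting from the given data, apply the lemma for $j=1,\dots,k$, with $h_j=m_je^{N_jt}$. We obtain a $\nu_k$-admissible triple $(g_k,\alpha_k,\beta_k)$. On $M\setminus S_{\nu_0}$, this triple and $dg_k$ differ negligibly from the given triple and $dg$.

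On the torus $(\R/2\pi\Z)^k$ consider the functions
\[
 \xi_j(\theta)=9\pi\prod_{i=1}^j\Bigl(1-\tfrac12\cos\theta_i\Bigr)>0,\qquad
 Y(\theta)=\sum_{j=1}^k\xi_{j-1}(\theta)\max\{\cos\theta_j,0\}.
\]
They do not depend on $T$. We evaluate them at $\theta_j=N_j\Im t$. On $S_{\nu_k}$ we have $N_j|\Re t|\le T^{-2}$ for all $j\le k$, and so
\[
 \Re h_j=\tfrac12\xi_{j-1}\cos\theta_j\,\log T+o(1)=(\xi_{j-1}-\xi_j)\log T+o(1).
\]
Multiplying the estimates \eqref{gain}, we find
\begin{equation}\label{product}
 |g_k'|\le CT^{9\pi-\xi_k}\le CT^{9\pi},\qquad |u_k|\ge c\,T^{Y-4k}
 \qquad\text{on }S_{\nu_k}.
\end{equation}

Put $\tilde g=g_k$. By the maximum principle, the holomorphic function $dg_k/dg$ is $O(T^{9\pi})$ on all of $M$. The form $dg_k-dg$ is negligible outside $S_{\nu_0}$, which has area $O(T^{-s})$. Hence
\[
 \int_M|d\tilde g-dg|^p\le CT^{9\pi p-s}\longrightarrow0 .
\]
Since $\tilde g(o)-g(o)\to0$ and $p>2$, Morrey's inequality gives (2).

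It remains to distribute the gain in \eqref{product} along the whole boundary and to restore the periods. The function $\xi_{j-1}$ has mean $9\pi$ and is independent of $\theta_j$, while $\max\{\cos\theta_j,0\}$ has mean $1/\pi$. So $Y$ has mean $9k$. Approximating $9k-Y$ uniformly, we find a real trigonometric polynomial $P$ of mean zero such that
\begin{equation}\label{P}
 P+Y>9k-1 .
\end{equation}
Write $P=\Re\sum_a c_a e^{i\,a\cdot\theta}$, where $a$ runs over finitely many non-zero vectors of $\Z^k$ whose last non-zero entry is positive. For large $T$, the integers $N(a)=\sum_ja_jN_j$ satisfy $N_1\le N(a)\le CN_k$. Therefore
\[
 \eta=\log T\sum_a c_a e^{N(a)t}
\]
is $O(\log T)$ for $\Re t<1/\nu_k$ and negligible for $\Re t\le-1/(2\nu_0)$. On $S_{\nu_k}$ it satisfies $\Re\eta=P\log T+o(1)$. Let $\widehat\eta$ be the function on $M_{\nu_k}$ given by Lemma \ref{l:ext} with $\lambda=\nu_0$ and $N=\nu_k$. Then $e^{\pm\widehat\eta}$ are moderate, and $e^{\widehat\eta}-1$ is negligible on $M\setminus S_{\nu_0}$.

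For large $T$ the last set contains $E\cup\Gamma$. By Lemma \ref{l:periods} and the sentence following it, there are negligible $\vartheta_1,\vartheta_2\in V$ such that, with
\[
 \tilde\alpha=e^{\widehat\eta}\alpha_k+\vartheta_1,\qquad
 \tilde\beta=e^{\widehat\eta}\beta_k+\vartheta_2,
\]
the forms $\tilde\alpha,\tilde g\tilde\alpha,\tilde\beta,\tilde g\tilde\beta$ have the same periods as $\alpha,g\alpha,\beta,g\beta$. The form $\tilde u$ differs negligibly from $e^{\widehat\eta}u_k$, and $1/|e^{\widehat\eta}u_k|$ is moderate. Thus $(\tilde g,\tilde\alpha,\tilde\beta)$ are regular data on $M_{\nu_k}$, and (1) holds.

By \eqref{product} and \eqref{P}, $|\tilde u|\ge c\,T^{5k-1}$ on $S_{\nu_k}$. A path in $M$ from $o$ to $\partial M$ must cross the strip $-T^{-s-4k}<\Re t<0$. Its length is therefore at least $c\,T^{k-s-1}=cT$, which proves (3).
\end{proof}

\subsection{Passing to the limit}\label{ss:limit}

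\begin{lemma}\label{l:limit}
Let $(g_j,\alpha_j,\beta_j)$, $j\ge0$, be regular data on $M$. Let $E_0\subset E_1\subset\cdots$ be compact subsets of $M^\circ$ whose interiors contain $o$ and exhaust $M^\circ$. Suppose that the distance from $o$ to $\partial E_j$ in the metric $|u_j|^2$ is at least $j$, and that on $E_j$
\begin{equation}\label{close}
\begin{gathered}
 |g_{j+1}-g_j|+|\alpha_{j+1}-\alpha_j|+|\beta_{j+1}-\beta_j|\le2^{-j},\\
 |u_{j+1}-u_j|\le2^{-j-2}|u_j|,\qquad |dg_{j+1}-dg_j|\le2^{-j-2}|dg_j| .
\end{gathered}
\end{equation}
Then the data converge locally uniformly to regular data on $M^\circ$ whose metric is complete.
\end{lemma}

\begin{proof}
Convergence is clear, and the period condition passes to the limit. Since $\prod_{i\ge0}(1-2^{-i-2})\ge\frac12$, the limit satisfies $|u|\ge\frac12|u_j|$ and $|dg|\ge\frac12|dg_j|$ on $E_j$. It is therefore regular, and a divergent path from $o$ has length at least $j/2$ for every $j$.
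\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After a rotation, Lemma \ref{l:W} represents $F_0$ near $M$ by regular data $(g_0,\alpha_0,\beta_0)$. Let $E_0\subset M^\circ$ be a smooth compact connected domain containing $E$ and $o$ in its interior, and let $0<\delta<1$.

Suppose that the $j$-th data and $E_j$ have been chosen. Apply Proposition \ref{p:main} with the set $E_j$, the exponent $p+j$ and $R=j+1$. Take the tolerance smaller than $2^{-j}\delta$, and so small that \eqref{close} holds. Then choose $E_{j+1}$ so large that its boundary has $|u_{j+1}|^2$-distance at least $j+1$ from $o$, arranging also that the $E_j$ exhaust $M^\circ$.

Lemma \ref{l:limit} gives complete regular data $(g,\alpha,\beta)$ on $M^\circ$. The $g_j$ converge in $W^{1,q}(M)$ for every $q<\infty$, and $\|g-g_0\|_{W^{1,p}(M)}\le C\delta$. Let $F$ be the corresponding immersion, normalized by $\sigma_F(o)=\sigma_{F_0}(o)$. For small $\delta$ it satisfies (1) and (2).
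\end{proof}

\begin{cor}\label{cor:small}
Let $M$ be a compact bordered Riemann surface and let $\varepsilon>0$. There is a complete nondegenerate $L$-minimal immersion of $M^\circ$, inducing the given conformal structure, whose Gauss image has diameter less than $\varepsilon$ and whose total curvature is less than $\varepsilon$.
\end{cor}

\begin{proof}
Every open Riemann surface carries a holomorphic function without critical points \cite{GN}. Let $\varphi$ be one on $\mathcal R$. For $\delta>0$, the triple $(\delta\varphi,0,d\varphi)$ is a set of regular data. Take $\delta$ small and apply Theorem \ref{thm:A}. Both the diameter of the image and the area of $dn\cdot dn$ depend continuously on $n\in W^{1,p}(M)$.
\end{proof}

\section{The proof of Theorem \ref{thm:B}}\label{s:B}

After a rotation, we may regard $\Omega$ as a domain in $\C$. We shall alternate Proposition \ref{p:main} with an operation that enlarges the Gauss image inside $\Omega$. On the disc there are no period conditions.

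\begin{lemma}\label{l:grow}
Let $(g,\alpha,\beta)$ be regular data on $\overline\D$ with $g(\overline\D)\subset\Omega$, and let $B\subset\Omega$ be a closed disc. The data can be approximated, uniformly on compact subsets of $\D$, by regular data $(\tilde g,\tilde\alpha,\tilde\beta)$ on $\overline\D$ with
$B\subset\tilde g(\D)$ and $\tilde g(\overline\D)\subset\Omega$.
\end{lemma}

\begin{proof}
Identify forms with their coefficients of $dz$. Let $\D'=3+\D$ and $\Sigma=\overline\D\cup[1,2]\cup\overline{\D'}$. On $\overline{\D'}$ put $\alpha=0$ and $\beta=1$, and let $g$ be an affine map onto a closed disc in $\Omega$ that contains $B$ in its interior. Extend $g$ over $[1,2]$ as a regular $C^1$ path in $\Omega$, matching the derivatives at both ends. Extend $\alpha$ and $u$ continuously over $[1,2]$ with $u\ne0$, and put $\beta=u+\bar g\alpha$ there. As $\Sigma$ is contractible, $g'=e^\varphi$ with $\varphi$ continuous on $\Sigma$ and holomorphic in its interior.

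By Mergelyan's theorem we can approximate $\varphi,\alpha,\beta$ uniformly on $\Sigma$ by polynomials $\varphi_1,\alpha_1,\beta_1$. Put $g_1=g(0)+\int_0^ze^{\varphi_1}dz$. If the approximation is close enough, $(g_1,\alpha_1,\beta_1)$ is regular on a neighbourhood $O$ of $\Sigma$ with $g_1(O)\subset\Omega$. Also $B\subset g_1(\D')$, by Rouch\'e's theorem.

For large $i$, the open $1/i$-neighbourhood $O_i$ of $\Sigma$ is simply connected and lies in $O$. Let $\phi_i:\D\to O_i$ be the Riemann map with $\phi_i(0)=0$ and $\phi_i'(0)>0$. The kernel of the decreasing sequence $(O_i)$ with respect to $0$ is $\D$. By Carath\'eodory's kernel theorem, $\phi_i\to\mathrm{id}$ locally uniformly. Pull back $(g_1,\alpha_1,\beta_1)$ by $z\mapsto\phi_i(rz)$, where $i$ is large and $r<1$ is so close to $1$ that $\overline{\D'}\subset\phi_i(r\D)$. This gives the required data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
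Write $\Omega$ as a union of closed discs $B_1,B_2,\dots$. Start with $(g_0,0,dz)$, where $g_0$ is a non-constant affine map of $\overline\D$ into $\Omega$. We construct data and sets $E_j$ as in Lemma \ref{l:limit}, with the additional properties
\[
 g_j(\overline\D)\subset\Omega,\qquad B_j\subset g_j(E_j^\circ)\qquad(j\ge1).
\]
To pass from $j$ to $j+1$, apply Lemma \ref{l:grow} with $B_{j+1}$, and then Proposition \ref{p:main} with $R=j+1$. The second operation changes $g$ arbitrarily little on $\overline\D$, so it preserves both inclusions of Lemma \ref{l:grow}. Then take $E_{j+1}$ large enough.

By Rouch\'e's theorem and the compactness of $B_j$, there is $\delta_j>0$ such that the image of every holomorphic function on $\D$ within $\delta_j$ of $g_j$ on $E_j$ contains $B_j$. We make all later approximations so close that their total on $E_j$ is less than $\delta_j$. The limit data are regular and complete, and $g(\D)\supset\Omega$. Since $g$ is non-constant and each $g_j$ takes values in $\Omega$, Hurwitz's theorem gives $g(\D)\subset\Omega$. Lemma \ref{l:W} finishes the proof.
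\end{proof}

\section{An explicit example and the isothermic case}\label{s:C}

For stationary surfaces there is no need to exclude critical points of $g$. One can then take monomials for the functions $G$ of Section \ref{ss:step}, which suggests the following closed formulas.

\begin{ex}\label{ex}
Let $N_k=2^{40k}$, $k\ge1$. On $\D$ put $\alpha=a\,dz$ and $\beta=b\,dz$, where
\begin{equation}\label{lac}
\begin{gathered}
 g=\sum_kN_k^{-1/4}z^{N_k},\qquad a=-\sum_kN_k^{5/4}z^{N_k},\\
 b=1-\sum_{j<k}N_j^{-1/4}N_k^{5/4}z^{N_k-N_j}.
\end{gathered}
\end{equation}
These series converge locally uniformly, and $|g|\le1/1023$.
\end{ex}

We write $r=|z|$ and $u=b-\bar ga$. For a pair $j<k$ we put $\mu=N_k/N_j$ and $x=-N_j\log r$.

\begin{lemma}\label{l:ex}
Let $w_k=N_kr^{2N_k}$ and $w=1+\sum_kw_k$. Then $|u-w|\le w/3$ on $\D$.
\end{lemma}

\begin{proof}
Expanding $\bar ga$ gives
\[
 u-w=\sum_{j<k}\Bigl(N_j^{-1/4}N_k^{5/4}z^{N_k-N_j}(r^{2N_j}-1)
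 +N_k^{-1/4}N_j^{5/4}\bar z^{N_k}z^{N_j}\Bigr).
\]
The second term in the bracket has modulus at most $\mu^{-1/4}w_j$. The first has modulus at most
\[
 2N_j\mu^{5/4}xe^{-(\mu-1)x}
 =2\mu^{7/8}xe^{-(\mu-9)x/4}\,w_j^{5/8}w_k^{3/8}
 \le3\mu^{-1/8}(w_j+w_k),
\]
because $xe^{-\kappa x}\le1/(e\kappa)$ for $\kappa>0$. Since $\mu^{-1/8}=32^{j-k}$, we obtain
\[
 |u-w|\le4\sum_{j<k}32^{j-k}(w_j+w_k)\le\frac{8}{31}\,w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{l:ex}, \eqref{lac} are Weierstrass data. Let $\sigma$ be the corresponding stationary immersion, with $\sigma(0)=0$, and put $d=1-r$. For $\kappa>0$ and $r\ge\frac12$, the lacunary sum $\sum_kN_k^\kappa r^{N_k}$ is $O(d^{-\kappa})$. Also $w\ge c/d$, as one sees from the last term with $N_k\le1/d$, or from the constant term if there is none. Hence
\[
 c/d\le|u|\le C/d .
\]
The metric is thus bi-Lipschitz equivalent to the Poincar\'e metric, and in particular complete.

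The same bound on lacunary sums gives $g'=O(d^{-3/4})$, $a=O(d^{-5/4})$ and $a'=O(d^{-9/4})$. So $u_{\bar z}=O(d^{-2})$ and $u_{z\bar z}=O(d^{-3})$. On the disc of radius $d/2$ about $z$, the holomorphic function $\zeta\mapsto b(\zeta)-\overline{g(z)}a(\zeta)$ differs from $u(\zeta)$ by $O(d^{-1})$, and is therefore $O(d^{-1})$. Cauchy's estimate gives $u_z=O(d^{-2})$. It follows that the curvature $-4|u|^{-2}(\log|u|)_{z\bar z}$ is bounded.

To prove properness, let $A=\int_0^z\alpha$ and $B=\int_0^z\beta$. In terms of the matrix entries of $\sigma$, consider
\begin{equation}\label{Wfun}
 W=\sigma_{12}-\bar g\,\sigma_{11}=B-\bar gA-\overline{\int_0^zA\,dg}.
\end{equation}
With $c_{jk}=N_j^{-1/4}N_k^{5/4}/(N_k+1)$, we have
\[
 -\bar gA=\sum_{j,k}c_{jk}\bar z^{N_j}z^{N_k+1},\qquad
 -\int_0^zA\,dg=\sum_{j,k}\frac{c_{jk}N_j}{N_j+N_k+1}\,z^{N_j+N_k+1}.
\]
The diagonal terms of the first sum add up to $z\sum_kc_{kk}r^{2N_k}$, and those of the second have at most half that modulus. Their joint contribution to $W$ therefore has modulus at least $r\tau/3$, where $\tau=\sum_kr^{2N_k}$.

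Now fix $j<k$. The $(j,k)$-terms of $B$ and of $-\bar gA$ together have modulus at most
\[
 \mu^{1/4}e^{-(\mu-1)x}(2x+2/\mu)\le5\mu^{-3/4}r^{N_k/2}.
\]
The $(j,k)$-term of the integral is at most $\mu^{-3/4}r^{N_k}$, and each of the two $(k,j)$-terms is at most $\mu^{-1/4}r^{N_k}$. The pair thus contributes at most $3\mu^{-1/4}r^{N_k/2}$. Since $\sum_{j<k}\mu^{-1/4}\le1/1023$ for each $k$, and $\sum_kr^{N_k/2}\le1+\tau$, we get
\[
 |W|\ge\frac{r\tau}{3}-1-\frac{1+\tau}{100}\longrightarrow\infty\qquad\text{as }r\to1 .
\]
As $g$ is bounded, \eqref{Wfun} shows that $\sigma$ is proper.
\end{proof}

\begin{remark}
The expression $X_{12}-\bar gX_{11}$ is constant along the null line $[\sigma,\ell(g)]$. Hence the front $f:\D\to\R^3$ of Example \ref{ex} is proper too. It is nondegenerate and $L$-minimal away from the isolated zeros of $dg$, which are planar points of $f$.
\end{remark}

\begin{remark}\label{r:iso}
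The isothermic surfaces with holomorphic quartic differential behave quite differently. By \cite[\S3]{MN}, their Laguerre metric is locally $e^{2v}|dz|^2$ with $\Delta v=\kappa e^{-2v}$ for a constant $\kappa$, so its curvature is $-\kappa e^{-4v}$. Suppose that this metric is complete. If $\kappa\le0$, the universal cover is not conformally a disc, and $n$ omits at most two points by Picard's theorem. If $\kappa>0$, then by \cite[Theorem B]{MN} the $L$-Gauss map is minimal in a Euclidean 3-space or, up to scale, has mean curvature one in a hyperbolic 3-space. In this case $n$ is its Euclidean or hyperbolic Gauss map, and omits at most four points \cite{Fu,Yu}. Thus Fujimoto's theorem holds on the isothermic branch of the classification in \cite{MN}, while by Theorem \ref{thm:B} nothing of it remains on the $L$-minimal branch.
\end{remark}

\begin{remark}
Completeness has been understood throughout in the Laguerre invariant sense. The maps $F$ and $\sigma_F$ constructed above are immersions, but the front $f$ may have singular points. We make no claim about $L$-minimal immersions into $\R^3$ that are complete in the induced Euclidean metric, a condition which the Laguerre group does not preserve.
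\end{remark}

\end{document}
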